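\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Scattering below the Strauss exponent with a magnetic flux]{Weighted Scattering below the Strauss Exponent for the Defocusing NLS with an Aharonov--Bohm Magnetic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the planar defocusing Schr\"odinger equation with nonlinearity $|u|^pu$ and an Aharonov--Bohm potential. Scattering in the weighted magnetic energy space was known for $p\geq2$. We prove it for every $p>p_*$, where $p_*$ is strictly smaller than the Strauss exponent $\sqrt2$ and depends neither on the flux nor on the data. In this range the wave operators are homeomorphisms of the weighted space. For every $p>1$ we construct the wave operators and obtain scattering of small data. The main step improves the pseudoconformal growth bound by a fixed power of time. It rests on an estimate for the hydrodynamic form of the equation, which controls the oscillation of the density by the kinetic energy, uniformly in the size of the solution and in the force exerted by the solenoid.
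\end{abstract}

\maketitle

\section{Introduction}

An infinitely thin solenoid creates no magnetic field away from its axis, yet its flux acts on a quantum particle in the transverse plane \cite{AB}. We study how nonlinear waves with finite energy and variance disperse in the presence of such a flux.

For $\alpha\in\R\setminus\mathbb Z$, put
\begin{equation*}
 A_\alpha(x)=\alpha\frac{(-x_2,x_1)}{|x|^2},\qquad D_\alpha=-i\nabla+A_\alpha .
\end{equation*}
Let $H^1_\alpha$ be the completion of $C_c^\infty(\R^2\setminus\{0\})$ for the norm $(\|f\|_2^2+\|D_\alpha f\|_2^2)^{1/2}$. Let $P_\alpha$ be the Friedrichs realization of $D_\alpha^2$, whose form domain is $H^1_\alpha$, and set
\begin{equation*}
 \Sigma_\alpha=\{f\in H^1_\alpha:|x|f\in L^2\},\qquad
 \|f\|_{\Sigma_\alpha}^2=\|f\|_{H^1_\alpha}^2+\||x|f\|_2^2 .
\end{equation*}
For $p>1$, the Cauchy problem
\begin{equation}\label{eq:NLS}
 i\partial_tu=P_\alpha u+|u|^pu,\qquad u(0)=u_0\in\Sigma_\alpha,
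\end{equation}
has a unique solution $u\in C(\R;\Sigma_\alpha)$ \cite{FGLV}.

\begin{definition}
The solution $u$ scatters in a space $Y$ as $t\to\pm\infty$ if $e^{itP_\alpha}u(t)$ converges in $Y$. The limit is denoted by $u_\pm$.
\end{definition}

We first recall what is known without a magnetic field, writing $\Sigma$ for the corresponding weighted space. Scattering in $\Sigma$ was proved by Ginibre and Velo for large powers \cite{GV}, by Tsutsumi for $p>\sqrt2$ \cite{T} (see also \cite{CW}), and by Nakanishi and Ozawa at the Strauss exponent $p=\sqrt2$ \cite{NO}. For all $1<p<2$, data in $\Sigma$ scatter in $L^2$ \cite{TY} and in $H^1$ \cite{BGTV}. Wave operators, small data and scattering criteria in $\Sigma$ are treated in \cite{CW,GOV,BFGV}. Bellazzini, Forcella, Georgiev and Ozawa \cite{BFGO} recently obtained the first large data result in $\Sigma$ below the Strauss exponent. Their range of powers shrinks as the data grow: the ball of radius $R\geq1$ scatters if $0\leq\sqrt2-p\leq cR^{-k}$, for suitable $c,k>0$.

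For noninteger flux, Fanelli, Georgiev, Lucente and Visciglia \cite{FGLV} proved scattering in $\Sigma_\alpha$ for $p\geq2$ and in $H^1_\alpha$ for $1<p<2$. They left open the weighted result for $\sqrt2\leq p<2$, because the derivative Strichartz estimates of the free theory are not available to their argument. At $p=1$, modified wave operators were constructed by D'Ancona and Ozawa \cite{DO}.

\smallskip
\noindent{\bf State of the art in two dimensions.}
Scattering in the weighted space for all initial data is known
\begin{itemize}
\item for $p\geq\sqrt2$, when there is no flux;
\item for $p\geq2$, when the flux is not an integer.
\end{itemize}
\smallskip

Our first result closes this gap and passes the Strauss exponent by a fixed amount.

\begin{theorem}[$\Sigma_\alpha$ scattering below the Strauss exponent]\label{thm:main}
There is an absolute constant $p_*\in(1,\sqrt2)$ with the following property. Let $\alpha\in\R\setminus\mathbb Z$ and $p>p_*$. For every $u_0\in\Sigma_\alpha$, the solution of \eqref{eq:NLS} satisfies
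\begin{equation*}
 \lim_{t\to\pm\infty}\|e^{itP_\alpha}u(t)-u_\pm\|_{\Sigma_\alpha}=0
\end{equation*}
for some $u_\pm\in\Sigma_\alpha$. The maps $u_0\mapsto u_\pm$ are homeomorphisms of $\Sigma_\alpha$ onto itself.
\end{theorem}

The second result reaches down to $p=1$.

\begin{theorem}[The remaining short-range powers]\label{thm:second}
There is an absolute constant $\eps_0\in(0,1/4]$ such that the following holds for every $\alpha\in\R\setminus\mathbb Z$.
\begin{enumerate}
\item Let $p>1$. Every $u_\pm\in\Sigma_\alpha$ is the asymptotic state, in $\Sigma_\alpha$, of exactly one solution. The wave operators $u_\pm\mapsto u_0$ are homeomorphisms of $\Sigma_\alpha$ onto open neighborhoods of $0$ in $\Sigma_\alpha$. In particular, small data scatter in $\Sigma_\alpha$.
\item Let $1<p\leq3/2$ and $u_0\in\Sigma_\alpha$. Then
\begin{equation}\label{eq:growth}
 \bigl\||x|e^{itP_\alpha}u(t)\bigr\|_2^2\leq C(\|u_0\|_{\Sigma_\alpha})\,(1+|t|)^{2-p-\eps_0},
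\end{equation}
and $u$ scatters in $H^1_\alpha\cap L^2(|x|^{2(p-1)}dx)$ in both time directions.
\end{enumerate}
\end{theorem}

The pseudoconformal law gives \eqref{eq:growth} with $\eps_0=0$. We will see that one may take $p_*=\frac12(\sqrt{8+\eps_0^2}-\eps_0)$.

\begin{remark}[What remains open]
The natural optimal statement is scattering in $\Sigma_\alpha$ for all data and all $p>1$. We neither prove nor disprove it. Our argument would require $\eps_0>2/p-p$. It contains a compactness step, so it gives no numerical value for $\eps_0$ or $p_*$.
\end{remark}

\begin{remark}[Integer flux]
The Hardy inequality is needed only to handle the singularity of $A_\alpha$. The proof of Theorem~\ref{thm:main} therefore applies also to $\alpha=0$, with the same $p_*$. In dimension two, this removes the dependence on the size of the data from the range of powers in \cite{BFGO}.
\end{remark}

Let us describe the proof. As in \cite{TY,CW}, a pseudoconformal transformation turns \eqref{eq:NLS} into
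\begin{equation*}
 i\partial_sv=P_\alpha v+|s|^{p-2}|v|^pv,\qquad -1\leq s<0,
\end{equation*}
and scattering in $\Sigma_\alpha$ becomes continuity of $v$ at $s=0$. We solve this equation locally in $L^\infty H^1_\alpha\cap L^qL^\infty$, in the manner of Burq, G\'erard and Tzvetkov \cite{BGT}. Derivatives of the nonlinearity are then measured only in $L^2$, where $D_\alpha$ and $P_\alpha^{1/2}$ are interchangeable. It follows that $v$ reaches $s=0$ if $\|D_\alpha v(s)\|_2^2\leq C|s|^{-\kappa}$ for some $\kappa<2-2/p$. Criteria of this type for the free equation appear in \cite{CW,BFGO}. The energy identity gives $\kappa=2-p$, which is enough for $p>\sqrt2$.

To go further we regard $\rho=|v|^2$ as the density of a gas with pressure proportional to $\rho^{1+p/2}$. We show that the oscillation of $\rho$, at the scale that sound crosses in time $|s|$, is bounded in time average by the kinetic energy. The constant is absolute, and this lowers $\kappa$ by a fixed amount. Two features need care: the quantum pressure has no sign, and the solenoid exerts a point force on the gas which the energy does not control.

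The oscillation estimate combines several known tools. Large oscillations are excluded by Serre's inequality for positive tensors \cite{Serre}, which was used for weak limits in \cite{DST}, together with a covering argument of the type introduced by Caffarelli and Peral \cite{CP}. Small oscillations are handled by singular integrals whose kernels point away from the solenoid. The gain in $\kappa$ then follows by Widman's hole-filling device \cite{Widman}.

Section~\ref{sec:prelim} contains the Cauchy theory and the hydrodynamic formulation. Section~\ref{sec:osc} proves the oscillation estimate. Theorems~\ref{thm:second} and~\ref{thm:main} are proved in Sections~\ref{sec:second} and~\ref{sec:main}.

\section{Functional and dispersive preliminaries}\label{sec:prelim}

We write $P=P_\alpha$, $D=D_\alpha$ and $F(z)=|z|^pz$. It is enough to consider $t\geq0$, since $\overline{u(-t)}$ solves \eqref{eq:NLS} with flux $-\alpha$.

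\subsection{Linear estimates}

By \cite[Section~2.1]{FGLV}, which uses the Hardy inequality of \cite{LW},
\begin{equation*}
 H^1_\alpha=\{f\in H^1(\R^2):f/|x|\in L^2\}
\end{equation*}
with equivalent norms, and $|\nabla|f||\leq|Df|$. In particular $H^1_\alpha\subset L^r$ for $2\leq r<\infty$. If $F'$ is the real differential of $F$, then $F'(v)(iv)=iF(v)$. Hence, for $v\in H^1_\alpha\cap L^\infty$,
\begin{equation}\label{eq:chain}
 iDF(v)=F'(v)(iDv),\qquad
 \|F(v)\|_{H^1_\alpha}\leq(p+1)\|v\|_\infty^p\|v\|_{H^1_\alpha}.
\end{equation}

Given $G\in L^1_{\rm loc}(I;L^2)$, a solution of $i\partial_sw=Pw+G$ on an interval $I$ is a function $w\in C(I;H^1_\alpha)$ satisfying the Duhamel formula. By the definition of $H^1_\alpha$, it is equivalent to require the equation in distributions on the punctured plane.

The bound $\|e^{-isP}\|_{L^1\to L^\infty}\leq C|s|^{-1}$ of \cite{FFFP} and \cite[Theorem~1.2]{KT} give, for $2<q<\infty$, $1/q+1/r=1/2$ and $s_0\in I$,
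\begin{equation}\label{eq:strichartz}
 \|w\|_{L^\infty L^2\cap L^qL^r}\leq C\bigl(\|w(s_0)\|_2+\|G\|_{L^1L^2+L^{q'}L^{r'}}\bigr).
\end{equation}
Moreover $|e^{-tP}f|\leq e^{t\Delta}|f|$ \cite[Theorem~1.1]{MOR}. Thus $(1+\eps P)^{-1}$ is a contraction of $L^\infty$, and $(1+P)^{-1/2}$ maps $L^r$ to $L^\infty$ for $r>2$. Applying \eqref{eq:strichartz} to $(1+P)^{1/2}w$, we get
\begin{equation}\label{eq:X}
 \|w\|_{\mathcal X}:=\|w\|_{L^\infty H^1_\alpha}+\|w\|_{L^qL^\infty}
 \leq C\bigl(\|w(s_0)\|_{H^1_\alpha}+\|G\|_{L^1H^1_\alpha}\bigr).
\end{equation}

Suppose that $G=Vw$ with $V$ real. Testing the equation with $\beta w$, where $\beta$ is real, bounded and Lipschitz, gives
\begin{equation}\label{eq:continuity}
 \frac{d}{ds}\int\beta|w|^2=2\re\int\nabla\beta\cdot\overline w\,Dw .
\end{equation}
We apply this to $\beta^2$ and use truncation. For every Lipschitz $\beta\geq0$ we obtain
\begin{equation}\label{eq:weight}
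 \|\beta w(s)\|_2\leq\|\beta w(s_0)\|_2
 +2\Bigl|\int_{s_0}^s\bigl\||\nabla\beta|\,Dw(s')\bigr\|_2\,ds'\Bigr|.
\end{equation}
The choice $\beta=(|x|-R)_+$ shows that the tails of $|x|w(s)$ are uniformly small on compact intervals if $w(s_0)\in\Sigma_\alpha$. In that case $w\in C(I;\Sigma_\alpha)$. In particular, $e^{-isP}$ is a strongly continuous group on $\Sigma_\alpha$.

\subsection{The pseudoconformal transformation}

For $t\geq0$, set $s=-1/(1+t)$ and define $v$ by
\begin{equation*}
 u(t,x)=\frac{1}{1+t}\,e^{i|x|^2/(4(1+t))}\,v\Bigl(s,\frac{x}{1+t}\Bigr).
\end{equation*}
This change of unknown is an isomorphism of $\Sigma_\alpha$ and is strongly continuous in $t$. Since $A_\alpha$ is homogeneous of degree $-1$ and $x\cdot A_\alpha=0$, it maps $(i\partial_t-P)u$ to $(1+t)^{-2}(i\partial_s-P)v$ on the punctured plane, exactly as for the Laplacian. Thus \eqref{eq:NLS} for $t\geq0$ is equivalent to
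\begin{equation}\label{eq:v}
 i\partial_sv=Pv+a(s)F(v),\qquad a(s)=|s|^{p-2},
\end{equation}
on $[-1,0)$, with $v(-1)=e^{-i|x|^2/4}u_0$. Applying the same correspondence to linear solutions, we find
\begin{equation}\label{eq:interaction}
 e^{itP}u(t)=e^{i|x|^2/4}\,e^{i(s+1)P}v(s).
\end{equation}
So $u$ scatters forward in $\Sigma_\alpha$ if and only if $v$ extends to an element of $C([-1,0];\Sigma_\alpha)$. In that case $u_+=e^{i|x|^2/4}e^{iP}v(0)$.

\subsection{The Cauchy problem up to the singular time}

Fix $q<\infty$ with $\max\{p,2\}/q<\min\{p-1,1/2\}$. For $I\subset[-1,0]$ put $\mathcal N(I)=\|a\|_{L^{q/(q-p)}(I)}$. Then $\mathcal N([-\tau,0])=C\tau^{p-1-p/q}$.

\begin{proposition}\label{prop:cauchy}
Let $p>1$, $\varphi\in\Sigma_\alpha$ and $s_0\in[-1,0]$.
\begin{enumerate}
\item There is $c=c(\alpha,p,q)>0$ such that, if $I\ni s_0$ is compact and $\mathcal N(I)\|\varphi\|_{H^1_\alpha}^p\leq c$, then \eqref{eq:v} has a solution $v\in C(I;\Sigma_\alpha)\cap L^q(I;L^\infty)$ with $v(s_0)=\varphi$. It depends continuously on $\varphi$ in $C(I;\Sigma_\alpha)$. Solutions with a given value at one time are unique on every subinterval of $[-1,0]$.
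\item The solution extends to $[-1,0)\cup\{s_0\}$ and conserves the $L^2$ norm. For $s<0$,
\begin{equation}\label{eq:energy}
 \frac{d}{ds}\Bigl(\|Dv\|_2^2+\frac{2a}{p+2}\|v\|_{p+2}^{p+2}\Bigr)=\frac{2a'}{p+2}\|v\|_{p+2}^{p+2}.
\end{equation}
\item If $\|Dv(s)\|_2^2\leq C|s|^{-\kappa}$ on $[-1,0)$ for some $0\leq\kappa<2-2/p$, then $v$ extends to a solution in $C([-1,0];\Sigma_\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:chain} and H\"older's inequality,
\begin{align*}
 \|aF(v)\|_{L^1H^1_\alpha}&\leq C\mathcal N(I)\|v\|_{\mathcal X}^{p+1},\\
 \|a(F(v)-F(\tilde v))\|_{L^1L^2}&\leq C\mathcal N(I)\bigl(\|v\|_{\mathcal X}^p+\|\tilde v\|_{\mathcal X}^p\bigr)\|v-\tilde v\|_{L^\infty L^2}.
\end{align*}
By \eqref{eq:X}, the Duhamel map is a contraction of the set $\{\|v\|_{\mathcal X}\leq2C\|\varphi\|_{H^1_\alpha}\}$, which is closed in $C(I;L^2)$. Its fixed point belongs to $C(I;H^1_\alpha)$, and hence to $C(I;\Sigma_\alpha)$. Uniqueness follows on short intervals, and then on all intervals, from \eqref{eq:strichartz} and
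\begin{equation*}
 \|a(F(v)-F(\tilde v))\|_{L^{q'}L^{r'}}
 \leq C\|a\|_{L^{q/(q-2)}}\bigl\||v|+|\tilde v|\bigr\|_{L^\infty L^{pq/2}}^p\|v-\tilde v\|_{L^qL^r}.
\end{equation*}

Let $\varphi_n\to\varphi$ in $\Sigma_\alpha$. The solutions $v_n$ are bounded in $\mathcal X$ and converge to $v$ in $C(I;L^2)$. By \eqref{eq:chain}, after absorbing a small multiple of the left side,
\begin{equation*}
 \|v_n-v\|_{L^\infty H^1_\alpha}\leq o(1)+C\int_Ia\,\bigl\||F'(v_n)-F'(v)|\,Dv\bigr\|_2\,ds .
\end{equation*}
The times at which $\|v_n\|_\infty+\|v\|_\infty\leq M$ contribute $o(1)$, by dominated convergence. The remaining times form a set $E_n$ of measure $O(M^{-q})$. They contribute at most $C\mathcal N(E_n)$, which is uniformly small for large $M$. So $v_n\to v$ in $C(I;H^1_\alpha)$. The tail bound from \eqref{eq:weight} gives convergence in $C(I;\Sigma_\alpha)$.

(2) Mass conservation is \eqref{eq:continuity} with $\beta=1$. For $s<0$, the function $v_\eps=(1+\eps P)^{-1}v$ is $C^1$ with values in $H^1_\alpha$. It satisfies \eqref{eq:energy} with the additional term
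\begin{equation*}
 2a\re\bigl\langle F(v_\eps)-(1+\eps P)^{-1}F(v),\,\partial_sv_\eps\bigr\rangle .
\end{equation*}
The first entry is bounded in $H^1_\alpha$ by $C\|v(s)\|_\infty^p$ and tends to zero in $L^2$. The second converges strongly in the dual of $H^1_\alpha$. Dominated convergence proves \eqref{eq:energy}. By Gronwall's lemma the energy is bounded on compact subintervals of $[-1,0)$, so the solution can be continued.

(3) Take $q$ so large that $p-1-p/q>p\kappa/2$. Then $\mathcal N([-\tau,0])\|v(-\tau)\|_{H^1_\alpha}^p\to0$ as $\tau\to0$, and (1) applies on $[-\tau,0]$.
\end{proof}

\subsection{The hydrodynamic form}

We isolate the properties of \eqref{eq:v} that enter the oscillation estimate. Below, $J$ is a bounded open interval and $\Omega$ is an open square or $\R^2$.

\begin{definition}\label{def:flow}
Let $\Lambda\geq1$. A $\Lambda$-flow on $J\times\Omega$ is a triple $(\rho,j,S)\in C(\overline J;L^1(\Omega))$, with $\rho\geq0$ and $\sqrt\rho\in L^2(J;H^1(\Omega))$, for which there are $\gamma\in[3/2,7/4]$, $\hbar>0$, $x_0\in\R^2$ and $b\in C^1(\overline J)$ such that:
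\begin{enumerate}
\item $\Lambda^{-1}\leq b\leq\Lambda$ and $|b'|\leq\Lambda$;
\item the $3\times3$ matrix $\left(\begin{smallmatrix}\rho&j^T\\ j&S\end{smallmatrix}\right)$ is symmetric and positive semidefinite, and the kinetic energy density $e=\operatorname{tr}S$ satisfies $4\hbar^2|\nabla\sqrt\rho|^2\leq e$;
\item $\partial_t\rho+\dv j=0$ in distributions, and
\begin{equation}\label{eq:momentum}
 \partial_tj+\dv S+\nabla\bigl(b\rho^\gamma-\hbar^2\Delta\rho\bigr)=0
\end{equation}
holds against every test field $X\in C_c^\infty(J\times\Omega;\R^2)$ that vanishes on the line $x=x_0$.
\end{enumerate}
\end{definition}

In particular,
\begin{equation}\label{eq:pointwise}
 |j|\leq\sqrt{\rho e},\qquad \hbar|\nabla\rho|\leq\sqrt{\rho e},\qquad |S|\leq e .
\end{equation}
The class is invariant under rescaling. For $T,R,\mu>0$, the functions
\begin{equation}\label{eq:scaling}
 (\tilde\rho,\tilde j,\tilde S)(t,x)=\frac1\mu\Bigl(\rho,\frac TRj,\frac{T^2}{R^2}S\Bigr)(\bar t+Tt,\bar x+Rx)
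\end{equation}
satisfy (2) and (3), with $\tilde\hbar=\hbar T/R^2$ and $\tilde b(t)=T^2R^{-2}\mu^{\gamma-1}b(\bar t+Tt)$.

\begin{lemma}\label{lem:hydro}
Let $1<p\leq3/2$ and let $v$ solve \eqref{eq:v}. Then
\begin{equation*}
 \rho=|v|^2,\qquad j=2\re(\overline v\,Dv),\qquad S=4\re(\overline{Dv}\otimes Dv)
\end{equation*}
satisfy (2) and (3) of Definition~\ref{def:flow} for $s<0$, with $\gamma=1+p/2$, $\hbar=1$, $x_0=0$ and $b=\frac{2p}{p+2}a$.
\end{lemma}

\begin{proof}
The matrix in (2) is $\re(\overline w\otimes w)$ with $w=(v,2Dv)$, and $|\nabla|v||\leq|Dv|$. The continuity equation is \eqref{eq:continuity}. Away from the origin, $A_\alpha$ is locally a gradient and $(\rho,j,S)$ is gauge invariant. There \eqref{eq:momentum} is the usual local momentum law for $H^1$ solutions, which follows by mollifying in $x$, since $F(v)\in C(L^2)$.

Let now $X$ vanish at $x=0$, and multiply it by a cutoff that is $0$ for $|x|\leq\eps$ and $1$ for $|x|\geq2\eps$. The first derivatives of the product stay bounded, so the terms with $j$, $S$ and $\rho^\gamma$ converge as $\eps\to0$. The error in $\iint\nabla\rho\cdot\nabla\dv X$ is at most $C\iint_{|x|\leq2\eps}|v||Dv|/|x|$. It tends to zero by the Hardy inequality.
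\end{proof}

\begin{remark}[Removing the point force]\label{rem:force}
Let $X$ be a test field supported at distance at least $d$ from $\partial\Omega$, with $d\leq1$. Let $\zeta$ be a cutoff equal to $1$ near $0$ and supported in $\{|x|<1/2\}$. Let $l(t,\cdot)$ be the affine function with $l(t,x_0)=0$ and $\nabla^\perp l=X(t,x_0)$. Then $X-\nabla^\perp\bigl(\zeta((x-x_0)/d)\,l\bigr)$ is admissible in \eqref{eq:momentum} and has the same divergence as $X$. Its derivatives are bounded by those of $X$ times powers of $1/d$, uniformly in $x_0$.
\end{remark}

\section{An oscillation estimate for the density}\label{sec:osc}

In this section constants depend on $\Lambda$, but never on $\gamma$, $\hbar$ or $x_0$. We write $z=(z_0,z_1,z_2)=(t,x)$ and $Q_r=(-r,r)^3$, and $kB$ is the concentric dilate of a cube or square $B$. We also set
\begin{equation*}
 \xi=\rho^{\gamma/2},\qquad \Gamma(\rho|m)=\rho^\gamma-m^\gamma-\gamma m^{\gamma-1}(\rho-m).
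\end{equation*}
For $\rho,m\geq0$ one has
\begin{equation}\label{eq:Gamma}
 0\leq\Gamma(\rho|m)\leq C(\rho^{\gamma/2}-m^{\gamma/2})^2\leq C|\rho-m|^\gamma .
\end{equation}

\subsection{Flows with small kinetic energy}

The following is a form of Serre's inequality \cite{Serre}. We need its sharp constant, and we recall Serre's argument with a box as the target domain.

\begin{lemma}\label{lem:serre}
Let $A$ be an integrable, compactly supported field of positive semidefinite symmetric $3\times3$ matrices on $\R^3$. Suppose that the divergence of its $\nu$-th row is a measure of total variation $2N_\nu$, for $\nu=0,1,2$. Then
\begin{equation*}
 \int_{\R^3}\sqrt{\det A}\leq(N_0N_1N_2)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
By mollification and Fatou's lemma we may assume that $A$ is smooth and that $Z=\int\sqrt{\det A}>0$. Let $f=\sqrt{\det A}/Z$, and let $B=\prod_\nu[-l_\nu/2,l_\nu/2]$ have volume one. By the theorems of Brenier and McCann \cite[Theorems~2.12 and~4.8]{Villani}, there is a convex $\Theta$ on $\R^3$, with $\nabla\Theta\in B$, whose Alexandrov Hessian $\mathsf H$ satisfies $\det\mathsf H=f$ almost everywhere on $\{f>0\}$. The distributional Hessian dominates $\mathsf H$. The arithmetic--geometric mean inequality therefore gives
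\begin{equation*}
 3Z^{2/3}=3\int(f\det A)^{1/3}\leq\int\operatorname{tr}(A\mathsf H)
 \leq-\int\dv A\cdot\nabla\Theta\leq\sum_\nu l_\nu N_\nu .
\end{equation*}
It remains to minimize over $l_0l_1l_2=1$.
\end{proof}

\begin{lemma}\label{lem:rigid}
For every $\Lambda\geq1$ and $\delta>0$ there is $\eta>0$ with the following property. Let $B\subset\R^3$ be a cube of side at most $4$. If a $\Lambda$-flow on $2B$ satisfies $\fint_{2B}\rho\leq\Lambda$ and $\fint_{2B}e\leq\eta$, then
\begin{equation*}
 \fint_B|\rho-m|^\gamma\leq\delta\qquad\text{for some constant }m\geq0 .
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} with $T=R$ and $\mu=1$, we may take $B=Q_1$, after doubling $\Lambda$. Consider a sequence of flows on $Q_2$ with bounded mass and $\K=\iint e\to0$. We omit the index, and show that $\inf_m\iint_{Q_1}|\rho-m|^\gamma\to0$ along a subsequence. We may assume that $\gamma$ converges, and that $x_0$ converges to some $x_\infty\in\R^2\cup\{\infty\}$.

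Put $\Omega=(-2,2)^2$, and fix $0\leq\omega\in C_c^\infty((-1,1)^2)$ with integral one. By \eqref{eq:pointwise}, $\|j\|_1+\hbar\|\nabla\rho\|_1\leq C\K^{1/2}$. The continuity equation then gives, for $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:frozen}
 \sup_{t,t'}\Bigl|\int(\rho(t)-\rho(t'))\phi\Bigr|\to0 .
\end{equation}
In particular, $\rho(t)$ is bounded in $L^1_{\rm loc}(\Omega)$ uniformly in $t$. We shall use Ladyzhenskaya's inequality on a square $\mathsf q$:
\begin{equation}\label{eq:lady}
 \int_{\mathsf q}\rho^2\leq C\Bigl(\int_{\mathsf q}\rho\Bigr)\Bigl(\fint_{\mathsf q}\rho+\int_{\mathsf q}|\nabla\sqrt\rho|^2\Bigr).
\end{equation}

If $\hbar$ is bounded below, then $\rho$ is bounded in $L^2(Q_1)$ by \eqref{eq:lady}. Poincar\'e's inequality and \eqref{eq:frozen} give $\rho-\int\rho(0)\omega\to0$ in $L^1(Q_1)$. Since $\gamma\leq7/4$, interpolation concludes this case.

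Assume from now on that $\hbar\to0$. Set $\ell=\hbar/\max\{\hbar^{1/2},\K^{1/4}\}$, so that
\begin{equation}\label{eq:ell}
 \ell\to0,\qquad \hbar/\ell\to0,\qquad \ell^2\K/\hbar^2\to0 .
\end{equation}
Choose $I=(t_-,t_+)$, with $(-1,1)\subset I\Subset(-2,2)$, such that $\|j(t_\pm)\|_1\to0$. Put
\begin{equation*}
 \beta=\int_Ib\,dt,\qquad \theta=\int_I\!\int b\rho^\gamma\omega .
\end{equation*}

\emph{First step: the mean pressure is constant.}
Given $\phi\in C_c^\infty(\Omega)$, write $\phi-\omega\int\phi=\dv X$ with $X\in C_c^\infty(\Omega)$, and correct $X$ as in Remark~\ref{rem:force}. Testing \eqref{eq:momentum} with $1_I(t)X(x)$ gives $\int_I\int b\rho^\gamma\phi=\theta\int\phi+o(1)$. By approximation from above and below,
\begin{equation}\label{eq:pressure}
 \int_I\!\int b\rho^\gamma\phi=\theta\int\phi+o(1+\theta)
\end{equation}
whenever $\phi\in C_c(\Omega)$ or $\phi$ is the indicator of a closed square in $\Omega$. These supports may contain $x_\infty$.

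\emph{Second step: a positive tensor.}
Fix an even function $G=\zeta^6$ with integral one, where $\zeta\geq0$ is smooth, supported in the unit disc, and positive for $|x|\leq1/2$. Then $|\Delta G|\leq CG^{2/3}\leq CG^{1/\gamma}$. Let a bar denote convolution in $x$ with $\ell^{-2}G(\cdot/\ell)$. By H\"older's inequality,
\begin{equation*}
 \hbar^2|\Delta\bar\rho|\leq C(\hbar/\ell)^2\bigl(\overline{\rho^\gamma}\bigr)^{1/\gamma}
 \leq\eps b\bigl(1+\overline{\rho^\gamma}\bigr),\qquad \eps=C'(\hbar/\ell)^2\to0 .
\end{equation*}
Thus $\pi=b\,\overline{\rho^\gamma}-\hbar^2\Delta\bar\rho+\eps b$ satisfies
\begin{equation*}
 (1-\eps)b\,\overline{\rho^\gamma}\leq\pi\leq(1+\eps)b\,\overline{\rho^\gamma}+2\eps b .
\end{equation*}
The tensor
\begin{equation*}
 A_0=\begin{pmatrix}\bar\rho&\bar j^T\\ \bar j&\bar S+\pi\,\mathrm{Id}\end{pmatrix}
\end{equation*}
is positive semidefinite, and $\det A_0\geq\bar\rho\pi^2$. Over any compact subset of $\Omega\setminus\{x_\infty\}$, its rows are eventually divergence free.

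Let $E\Subset E'$ be concentric closed squares in $\Omega\setminus\{x_\infty\}$, with sides $l<l'$. Choose a product cutoff $0\leq\chi\leq1$, equal to $1$ on $E$ and supported in $E'$, with $\|\partial_k\chi\|_1\leq2l'$. We apply Lemma~\ref{lem:serre} to $1_I(t)\chi(x)A_0$. The terms containing $\bar j$ or $\bar S$ in its divergence are $o(1)$. By \eqref{eq:frozen} and \eqref{eq:pressure},
\begin{equation*}
 N_0\leq\frac1\beta\int_I\!\int_{E'}b\rho+o(1),\qquad N_1,N_2\leq\theta l'+o(1+\theta).
\end{equation*}
Consequently,
\begin{equation}\label{eq:gain}
 \int_I\!\int_Eb\sqrt{\bar\rho}\;\overline{\rho^\gamma}
 \leq\Bigl(\frac1\beta\int_I\!\int_{E'}b\rho+o(1)\Bigr)^{1/2}\bigl(\theta l'+o(1+\theta)\bigr).
\end{equation}

\emph{Third step: equi-integrability.}
Divide $E$ into equal squares $\mathsf q$ of side between $\ell/8$ and $\ell/4$. On each of them, $\bar\rho\geq c\fint_{\mathsf q}\rho$ and $\overline{\rho^\gamma}\geq c\fint_{\mathsf q}\rho^\gamma$. Let $M\geq1$. By \eqref{eq:gain}, the pairs $(t,\mathsf q)$ with $\fint_{\mathsf q}\rho(t)>M$ contribute at most $CM^{-1/2}(1+\theta)$ to $\iint\rho^\gamma$. By \eqref{eq:lady} and \eqref{eq:ell}, the other pairs contribute at most $CM^2$ to $\iint\rho^2$. Hence, for $M'\geq1$,
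\begin{equation}\label{eq:equi}
 \int_I\!\int_E\rho^\gamma1_{\rho>M'}\leq CM^{-1/2}(1+\theta)+CM^2(M')^{-1/4},
\end{equation}
where $C$ may depend on $E$. Take $M'=1$ and $M$ large, and use \eqref{eq:pressure} with $\phi=1_E$. This shows that $\theta$ is bounded. Then \eqref{eq:equi} shows that $\rho^\gamma$ is equi-integrable on $I\times E$.

\emph{Fourth step: strong convergence.}
Pass to a subsequence along which $\theta$ and $\beta$ converge. In this step we use the letters $\theta,\beta,\gamma$ for the limits as well. Let $\nu$ be a weak limit point of the distribution of $\rho$ under the normalized measure $b\,dt\,dx$ on $I\times E$. By \eqref{eq:ell},
\begin{equation*}
 \|\rho-\bar\rho\|_{L^1(I\times E)}\leq\ell\|\nabla\rho\|_1\to0,
\end{equation*}
so the distribution of $\bar\rho$ has the same limit. Equi-integrability and \eqref{eq:pressure} give $\int y^\gamma\,d\nu(y)=\theta/\beta$. We now use $\overline{\rho^\gamma}\geq\bar\rho^\gamma$ in \eqref{eq:gain}, pass to the limit, and let $E'$ shrink to $E$. The result is
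\begin{equation*}
 \int y^{\gamma+1/2}\,d\nu\leq\Bigl(\int y\,d\nu\Bigr)^{1/2}\int y^\gamma\,d\nu .
\end{equation*}
By Jensen's inequality, the opposite strict inequality holds unless $\nu$ is a Dirac mass. Therefore $\nu$ is concentrated at $m=(\theta/\beta)^{1/\gamma}$, which does not depend on $E$. Equi-integrability yields $\int_I\int_E|\rho-m|^\gamma\to0$.

Finally, if $E_0\subset\Omega$ is a small square centered at $x_\infty$, then $\limsup\int_I\int_{E_0}|\rho-m|^\gamma\leq C|E_0|$ by \eqref{eq:pressure}. The rest of $[-1,1]^2$ is covered by finitely many squares $E$. This proves the lemma.
\end{proof}

\subsection{The local estimate}

We now make the dependence on the kinetic energy linear.

\begin{proposition}\label{prop:local}
For every $\Lambda\geq1$ there are $\eta,C>0$ such that every $\Lambda$-flow on $Q_4$ with
\begin{equation*}
 \iint_{Q_4}\rho\leq\Lambda,\qquad \iint_{Q_1}\rho\geq\Lambda^{-1},\qquad \K:=\iint_{Q_4}e\leq\eta
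\end{equation*}
satisfies
\begin{equation*}
 \inf_{c\in\R}\iint_{Q_1}(\xi-c)^2\leq C\K .
\end{equation*}
\end{proposition}

\begin{proof}
Fix $0\leq\omega\in C_c^\infty(Q_1)$ with integral one. For $1\leq r\leq2$, put
\begin{equation*}
 m=\iint\rho\,\omega,\qquad f=\rho-m,\qquad \xi_0=m^{\gamma/2},\qquad
 \Pi(r)=\iint_{Q_r}(\xi-\xi_0)^2 .
\end{equation*}
We take $\eta\leq1$. By Lemma~\ref{lem:rigid} and \eqref{eq:Gamma}, if $\eta$ is small, then $C^{-1}\leq m\leq C$ and $\Pi(2)$ is as small as we wish. We claim that, for an absolute exponent $k$,
\begin{equation}\label{eq:absorb}
 \Pi(r)\leq\tfrac12\Pi(R)+Cd^{-k}\bigl(\K+\Pi(R)^2\bigr),
 \qquad 1\leq r<R\leq2,\quad d=R-r .
\end{equation}
We split $Q_r$ according to whether $|\xi-\xi_0|$ exceeds $2\lambda$, where $\lambda\in(0,1]$ is fixed below.

\emph{First step: small amplitudes.}
Let $\mathcal E$ be the class of functions on $Q_R$, extended by zero, of the form $G_1+G_2$ with
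\begin{equation*}
 \|G_1\|_2^2\leq C\K,\qquad \|G_2\|_1\leq C(\K+\Pi(R)).
\end{equation*}
We have $\rho\leq C(\xi-\xi_0)^2$ where $\rho>2m$. Hence \eqref{eq:pointwise} and \eqref{eq:Gamma} show that $j$, $\hbar\nabla\rho$, $S$ and $\Gamma=\Gamma(\rho|m)$ belong to $\mathcal E$. The equations can be written as $\partial_tf=-\dv j$ and, off the line $x=x_0$,
\begin{equation}\label{eq:gradf}
 \gamma m^{\gamma-1}\nabla f=-\partial_t\Bigl(\frac jb\Bigr)-\dv\Bigl(\frac Sb\Bigr)-\nabla\Gamma
 -\frac{b'}{b^2}\,j+\hbar\,\Delta\Bigl(\frac{\hbar\nabla\rho}{b}\Bigr).
\end{equation}

We work in $Q_r^+=Q_r\cap\{z_1>(x_0)_1\}$; the other side is symmetric. Fix a smooth $\varphi$ with integral one and compact support in $\{|z|<1/2,\ z_1>0\}$. Write
\begin{equation*}
 [G,\phi]_\sigma(z)=\int G(z+\sigma z')\phi(z')\,dz',\qquad f_\sigma=[f,\varphi]_\sigma .
\end{equation*}
For $z\in Q_r^+$ and $\sigma\leq d$, the averages below involve only points of $Q_{R-d/2}$ off the line. For $0<\eps<d$,
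\begin{equation}\label{eq:repr}
 f_d-f_\eps=\sum_{\nu=0}^2\int_\eps^d[\partial_\nu f,z_\nu\varphi]_\sigma\,d\sigma .
\end{equation}
For $\nu=0$ we use the continuity equation. For $\nu=1,2$ we write $\nabla f=\hbar^{-1}(\hbar\nabla\rho)$ when $\sigma\leq\hbar$, and use \eqref{eq:gradf} when $\sigma>\hbar$. After integration by parts, \eqref{eq:repr} is a finite sum of terms of two kinds, with $G\in\mathcal E$ and $\phi$ in a fixed finite subset of $C_c^\infty$:
\begin{equation*}
 \int_{\sigma_1}^{\sigma_2}[G,\partial_\nu\phi]_\sigma\,\frac{d\sigma}\sigma,
 \qquad
 \int_{\sigma_1}^{\sigma_2}[G,\phi]_\sigma\,w(\sigma)\,d\sigma .
\end{equation*}
Here $w$ is one of $\hbar^{-1}1_{\sigma\leq\hbar}$, $1_{\sigma\leq1}$ and $\hbar\sigma^{-2}1_{\sigma>\hbar}$, each of integral one. So operators of the second kind are uniformly bounded on $L^1$ and $L^2$. Those of the first kind are Fourier multipliers satisfying Mikhlin's condition uniformly in $\sigma_1,\sigma_2$, because $\partial_\nu\phi$ has mean zero. They are uniformly bounded on $L^2$ and of weak type $(1,1)$ \cite[Theorem~6.2.7]{Grafakos}. It follows that $f_\eps-f_d=g_1+g_2$ on $Q_r^+$, with
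\begin{equation}\label{eq:weak}
 \|g_1\|_2^2\leq C\K,\qquad |\{|g_2|>y\}|\leq C(\K+\Pi(R))/y\quad(y>0).
\end{equation}

Next we bound $f_d$. Since $\iint f\omega=0$, we have $f_d(z)=\iint f\phi$, where $\phi=d^{-3}\varphi((\cdot-z)/d)-\omega$. This function has mean zero and compact support in $Q_{R-d/2}$. Integrating in one variable at a time and using Remark~\ref{rem:force}, we write $\phi=\partial_tX_0+\dv X$. Here $X_0$ and $X$ are supported in $Q_R$, $X$ vanishes on the line, and their $C^3$ norms are bounded by a power of $1/d$. We test the continuity equation with $X_0$. If $\hbar\leq1$, we test \eqref{eq:momentum} with $X/b$, which amounts to testing \eqref{eq:gradf} with $X$. If $\hbar>1$, we simply use $|\nabla f|\leq\hbar|\nabla\rho|$. In both cases,
\begin{equation}\label{eq:low}
 |f_d(z)|\leq Cd^{-k/2}\bigl(\K^{1/2}+\Pi(R)\bigr)
\end{equation}
for an absolute $k\geq3$.

By \eqref{eq:weak}, $\iint\min\{g_2^2,\lambda^2\}\leq C\lambda(\K+\Pi(R))$. Also $|\xi-\xi_0|\leq C|f|$. Letting $\eps\to0$ and using \eqref{eq:low}, we find
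\begin{align*}
 \iint_{Q_r\cap\{|\xi-\xi_0|\leq2\lambda\}}(\xi-\xi_0)^2
 &\leq C\iint_{Q_r}\min\{f^2,\lambda^2\}\\
 &\leq C_1\lambda\,\Pi(R)+Cd^{-k}\bigl(\K+\Pi(R)^2\bigr).
\end{align*}
We fix $\lambda$ so that $C_1\lambda\leq1/4$.

\emph{Second step: large amplitudes.}
Let $g=(\xi-\xi_0)^2+Ne$, where $N\geq1$ is chosen below. If $\iint_{Q_R}g>\lambda^2(d/5)^3$, then
\begin{equation*}
 \Pi(r)\leq\Pi(R)\leq Cd^{-3}(\Pi(R)+N\K)^2,
\end{equation*}
and \eqref{eq:absorb} holds. Assume the contrary. Then the mean of $g$ on $z+Q_\sigma$ is at most $\lambda^2$ for all $z\in Q_r$ and $d/10\leq\sigma\leq d$. For almost every $z\in Q_r$ with $|\xi(z)-\xi_0|>2\lambda$, there is therefore a largest $\sigma\leq d/10$ for which this mean equals $\lambda^2$. Vitali's lemma gives disjoint cubes $B_i$ such that the cubes $5B_i$ cover almost all of these points, and
\begin{equation*}
 10B_i\subset Q_R,\qquad \fint_{B_i}g=\lambda^2,\qquad
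 \fint_{5B_i}g\leq\lambda^2,\qquad \fint_{10B_i}g\leq\lambda^2 .
\end{equation*}
In particular, $\fint_{10B_i}\rho\leq C$ and $\fint_{10B_i}e\leq1/N$. Let $c_i=\fint_{5B_i}\xi$. By Lemma~\ref{lem:rigid} and \eqref{eq:Gamma}, we can fix $N$ so large that
\begin{equation*}
 \fint_{5B_i}(\xi-c_i)^2\leq\lambda^2/2000 .
\end{equation*}
Since $|c_i-\xi_0|\leq\lambda$, we have $|\xi-\xi_0|\leq2|\xi-c_i|$ wherever $|\xi-\xi_0|>2\lambda$. Hence
\begin{equation*}
 \iint_{Q_r\cap\{|\xi-\xi_0|>2\lambda\}}(\xi-\xi_0)^2
 \leq\frac{4\cdot125}{2000}\,\lambda^2\sum_i|B_i|\leq\frac14\bigl(\Pi(R)+N\K\bigr).
\end{equation*}
Together with the first step, this proves \eqref{eq:absorb}.

\emph{Third step: iteration.}
We iterate \eqref{eq:absorb} along radii that increase from $r$ to $R$ with gaps in geometric progression, of ratio $\vartheta<1$ with $\vartheta^k>1/2$. This removes the first term on the right:
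\begin{equation}\label{eq:iterated}
 \Pi(r)\leq C(R-r)^{-k}\bigl(\K+\Pi(R)^2\bigr),\qquad 1\leq r<R\leq2 .
\end{equation}
Suppose that $\Pi(3/2)^2>\K$. The numbers $y_n=\Pi(3/2+2^{-n-1})$ then satisfy $y_{n+1}\leq C2^{kn}y_n^2$. Since $y_0=\Pi(2)$ is small, $y_n\to0$. So $\Pi(3/2)=0$, a contradiction. Thus $\Pi(3/2)^2\leq\K$, and \eqref{eq:iterated} gives $\Pi(1)\leq C\K$.
\end{proof}

\subsection{The global estimate}

We apply Proposition~\ref{prop:local} on squares whose size is comparable to the local speed of sound. The outcome is an affine minorant of the potential energy that is accurate up to the kinetic energy.

\begin{proposition}\label{prop:global}
Consider a $\Lambda$-flow on $(-4,4)\times\R^2$, and let $\K=\iint e$. There are $Z\in\R$ and $\psi\in W^{2,\infty}(\R^2)$, with $\|\nabla^2\psi\|_\infty\leq C$, such that
\begin{equation}\label{eq:minorant}
 \int\sigma^\gamma\geq\int\psi\sigma-Z\qquad\text{for all }0\leq\sigma\in L^1(\R^2),
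\end{equation}
and
\begin{equation}\label{eq:accurate}
 \int_{-1}^1\Bigl(\int\rho^\gamma-\int\psi\rho+Z+\int\rho|\nabla\psi|^2\Bigr)dt\leq C\K .
\end{equation}
The constant $C$ depends only on $\Lambda$.
\end{proposition}

\begin{proof}
Put $n=2\gamma/(\gamma-1)\in[14/3,6]$. In this proof distances are measured in the maximum norm, and $\mathsf q(y,r)=y+(-r,r)^2$. By \emph{rescaling at} $(y,r)$ we mean \eqref{eq:scaling} with $\bar t=0$, $T=1$, $\bar x=y$, $R=r$ and $\mu=r^{n-2}$. This leaves $b$ unchanged. It divides $\iint\rho$ by $r^n$, and it divides $\iint e$ and $\iint\rho^\gamma$ by $r^{n+2}$.

\emph{First step: the covering.}
Let $\eta>0$ be small, depending on $\Lambda$. Call the square $\mathsf q=\mathsf q(y,r)$
\begin{equation*}
 \text{\emph{dense} if }\int_{-4}^4\!\int_{\mathsf q}\rho\geq r^n,\qquad
 \text{\emph{hot} if }\int_{-4}^4\!\int_{\mathsf q}e\geq\eta r^{n+2},
\end{equation*}
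and \emph{marked} if it is dense or hot. Define
\begin{equation*}
 L(x)=\sup\bigl\{(r-|x-y|)_+:\mathsf q(y,r)\text{ is marked}\bigr\},
\end{equation*}
with $\sup\emptyset=0$. This function is bounded and $1$-Lipschitz, and $\mathsf q(x,r)$ is unmarked for $r>L(x)$. Since $n>2$, Lebesgue's differentiation theorem gives $\rho=0$ almost everywhere on $(-4,4)\times\{L=0\}$.

By Vitali's lemma there are squares $\mathsf q_i=\mathsf q(x_i,r_i)$, with $r_i=L(x_i)/100>0$, such that the $\frac1{10}\mathsf q_i$ are disjoint and the $\frac12\mathsf q_i$ cover $\{L>0\}$. On $20\mathsf q_i$ we have $80r_i\leq L\leq120r_i$. Hence the squares $20\mathsf q_i$ have bounded overlap. Moreover, if $\mathsf q_k$ meets $\mathsf q_i$, then $r_k$ is comparable to $r_i$ and $\mathsf q_k\subset4\mathsf q_i$. Take a partition of unity $\chi_i\in C_c^\infty(\mathsf q_i)$ on $\{L>0\}$, with $\chi_i\geq0$ and $|\nabla^l\chi_i|\leq Cr_i^{-l}$ for $l\leq2$. Set
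\begin{equation*}
 \mathcal R_i=(-1,1)\times4\mathsf q_i,\qquad \xi_i=\fint_{\mathcal R_i}\xi,\qquad
 m_i=\xi_i^{2/\gamma},\qquad \Pi_i=\iint_{\mathcal R_i}(\xi-\xi_i)^2 .
\end{equation*}
The square $200\mathsf q_i$ is unmarked. After rescaling at $(x_i,4r_i)$, we therefore have
\begin{equation}\label{eq:upper}
 \iint_{Q_4}\tilde\rho\leq50^6,\qquad \iint_{Q_4}\tilde e\leq50^8\eta .
\end{equation}
For small $\eta$, Lemma~\ref{lem:rigid} gives $\iint_{Q_1}\tilde\rho^\gamma\leq C$. In the original variables,
\begin{equation}\label{eq:crude}
 \iint_{\mathcal R_i}\rho\leq Cr_i^n,\qquad \Pi_i\leq Cr_i^{n+2},\qquad m_i^{\gamma-1}\leq Cr_i^2 .
\end{equation}

For each $i$, choose a marked square $\mathsf q(y_i,s_i)$ with $s_i-|x_i-y_i|>L(x_i)/2$. It contains $x_i$, and both $L(x_i)$ and $L(y_i)$ are smaller than $2s_i$. Call $i$ \emph{bad} if this square is hot, and \emph{good} otherwise.

\emph{Second step: bad indices.}
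Apply Vitali's lemma to the squares $\mathsf q(y_i,s_i)$ with $i$ bad. We obtain disjoint hot squares $\mathsf q(y,s)$ such that each bad $i$ satisfies $r_i\leq s$ and $\frac1{10}\mathsf q_i\subset\mathsf q(y,6s)$ for one of them. The indices attached to a given $\mathsf q(y,s)$ satisfy $\sum r_i^2\leq Cs^2$, and so $\sum r_i^{n+2}\leq Cs^{n+2}$. Therefore
\begin{equation}\label{eq:bad}
 \sum_{i\text{ bad}}r_i^{n+2}\leq C\eta^{-1}\K .
\end{equation}

\emph{Third step: good indices.}
Let $i$ be good, so that $\mathsf q(y_i,s_i)$ is dense, and rescale at $(y_i,2s_i)$. Since $\mathsf q(y_i,4s_i)$ is unmarked, on $(-4,4)\times\mathsf q(0,2)$ we have $\iint\tilde\rho\leq2^6$ and $\iint\tilde e\leq2^8\eta$. On $(-4,4)\times\mathsf q(0,1/2)$ we have $\iint\tilde\rho\geq2^{-6}$. Test the continuity equation with a cutoff equal to $1$ on $\mathsf q(0,1/2)$ and supported in $\mathsf q(0,1)$. For every $t$, this gives
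\begin{equation*}
 \int_{\mathsf q(0,1)}\tilde\rho(t)\geq2^{-9}-C\eta^{1/2}.
\end{equation*}
By Lemma~\ref{lem:rigid}, if $\eta$ is small, then $\tilde\rho$ is as close as we wish in $L^\gamma(Q_1)$ to a constant $m\geq c_0:=2^{-13}$.

The rescaled point $\tilde x_i$ lies in $\mathsf q(0,1/2)$. Thus the mass of $(-1,1)\times\mathsf q(\tilde x_i,c_0)$ is at least $4c_0^3\geq c_0^n$, and this square is dense. It follows that $2c_0s_i\leq L(x_i)<2s_i$. The rescaled set $\mathcal R_i$ is then contained in $Q_1$, and its volume is bounded below by an absolute constant. For small $\eta$, the means of $\tilde\rho$ and $\tilde\xi$ on it are bounded below. Hence
\begin{equation}\label{eq:lower}
 \iint_{\mathcal R_i}\rho\geq c\,r_i^n,\qquad \xi_i\geq c\,r_i^{n/2},
\end{equation}
with $c>0$ independent of $\eta$.

We now fix $\eta$ so small that, by \eqref{eq:upper} and \eqref{eq:lower}, Proposition~\ref{prop:local} applies to the flow rescaled at $(x_i,4r_i)$. It gives $\Pi_i\leq C\int_{-4}^4\int_{16\mathsf q_i}e$. Bounded overlap, \eqref{eq:crude} and \eqref{eq:bad} now yield
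\begin{equation}\label{eq:sum}
 \sum_i\Pi_i\leq C\K .
\end{equation}

\emph{Fourth step: the minorant.}
Define
\begin{equation*}
 \psi=\gamma\sum_i\chi_im_i^{\gamma-1},\qquad Z=(\gamma-1)\sum_im_i^\gamma\int\chi_i .
\end{equation*}
The number $Z$ is finite, since $m_i^\gamma\leq\fint_{\mathcal R_i}\rho^\gamma$ and $\rho^\gamma$ is integrable. By \eqref{eq:crude} and bounded overlap, $\psi\in W^{2,\infty}(\R^2)$, $|\nabla^2\psi|\leq C$, and $|\nabla\psi|\leq Cr_i$ on $\mathsf q_i$. For $0\leq\sigma\in L^1$,
\begin{equation*}
 \int_{\{L>0\}}\sigma^\gamma-\int\psi\sigma+Z=\sum_i\int\chi_i\,\Gamma(\sigma|m_i)\geq0 .
\end{equation*}
This proves \eqref{eq:minorant}. For $\sigma=\rho(t)$, the right side has integral at most $C\K$ over $(-1,1)$, by \eqref{eq:Gamma} and \eqref{eq:sum}.

It remains to bound $\int_{-1}^1\int\rho|\nabla\psi|^2$. A bad square $\mathsf q_i$ contributes at most $Cr_i^{n+2}$, which is acceptable by \eqref{eq:bad}. On a good square,
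\begin{equation*}
 \nabla\psi=\gamma\sum_k\bigl(m_k^{\gamma-1}-m_i^{\gamma-1}\bigr)\nabla\chi_k ,
\end{equation*}
where $k$ runs over the boundedly many indices for which $\mathsf q_k$ meets $\mathsf q_i$. We have $m_k^{\gamma-1}=\xi_k^{4/n}$ and $4/n<1$. So concavity and \eqref{eq:lower} give
\begin{equation*}
 |m_k^{\gamma-1}-m_i^{\gamma-1}|\leq\xi_i^{4/n-1}|\xi_k-\xi_i|\leq Cr_i^{2-n/2}|\xi_k-\xi_i| .
\end{equation*}
Both $\mathcal R_i$ and $\mathcal R_k$ contain $(-1,1)\times\mathsf q_k$, so $r_i^2|\xi_k-\xi_i|^2\leq C(\Pi_i+\Pi_k)$. By \eqref{eq:crude}, the contribution of $\mathsf q_i$ is at most
\begin{equation*}
 Cr_i^n\,r_i^{-2}\,r_i^{4-n}\sum_k|\xi_k-\xi_i|^2\leq C\sum_k(\Pi_i+\Pi_k).
\end{equation*}
Summing in $i$ and using \eqref{eq:sum} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

\subsection{Wave operators}

Let $p>1$ and $u_+\in\Sigma_\alpha$. By Proposition~\ref{prop:cauchy}, equation \eqref{eq:v} has a unique solution in $C([-1,0];\Sigma_\alpha)$ with $v(0)=e^{-iP}e^{-i|x|^2/4}u_+$. By \eqref{eq:interaction}, it corresponds to the unique solution of \eqref{eq:NLS} with asymptotic state $u_+$ in $\Sigma_\alpha$.

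A solution on $[-1,0]$ is bounded in $H^1_\alpha$. We may therefore cover $[-1,0]$ by finitely many intervals on which Proposition~\ref{prop:cauchy}(1) applies to all nearby data. Thus a small perturbation of $v(-1)$, or of $v(0)$, produces a nearby solution on all of $[-1,0]$. Hence $v(0)\mapsto v(-1)$ is a homeomorphism of $\Sigma_\alpha$ onto an open set, which contains $0$. This proves part (1).

\subsection{The improved growth bound}

Let $1<p<2$, and let $v$ solve \eqref{eq:v} on $[-1,0)$. For $0<\tau\leq1$, set
\begin{equation*}
 W(\tau)=\tau^{2-p}\|Dv(-\tau)\|_2^2,\qquad
 U(\tau)=\frac2{p+2}\|v(-\tau)\|_{p+2}^{p+2},\qquad H=W+U .
\end{equation*}
By \eqref{eq:energy}, $H'=(2-p)W/\tau$. Since $H\geq0$, the function
\begin{equation*}
 \mathcal D(\tau)=\int_0^\tau W(\sigma)\,\frac{d\sigma}\sigma
\end{equation*}
is finite, and
\begin{equation}\label{eq:H}
 H(\tau)=H(0^+)+(2-p)\mathcal D(\tau)\leq H(1).
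\end{equation}

\begin{proposition}\label{prop:decay}
There are absolute constants $\eps_0\in(0,1/4]$ and $C$ such that, for $1<p\leq3/2$,
\begin{equation*}
 \|Dv(-\tau)\|_2^2\leq CH(1)\,\tau^{-(2-p-\eps_0)},\qquad 0<\tau\leq1 .
\end{equation*}
\end{proposition}

\begin{proof}
Let $0<\tau\leq1/2$. Rescale the functions of Lemma~\ref{lem:hydro} by \eqref{eq:scaling}, with
\begin{equation*}
 \bar t=-\tau,\quad \bar x=0,\quad T=\tau/8,\quad R=1,\quad \mu^{\gamma-1}=T^{-2}\tau^{2-p}.
\end{equation*}
Then $\tilde b(t)=\frac{2p}{p+2}(1-t/8)^{p-2}$, so we obtain a $3$-flow on $(-4,4)\times\R^2$. The continuity equation holds up to $t=8$, which corresponds to $s=0$. With $s=-\tau+\tau t/8$,
\begin{equation}\label{eq:dictionary}
 \int\tilde\rho(t)^\gamma=\mu^{-\gamma}\|v(s)\|_{p+2}^{p+2},\qquad
 k(t):=\int\tilde e(t)=4\mu^{-\gamma}\tau^{2-p}\|Dv(s)\|_2^2 .
\end{equation}
Put $\K=\int_{-4}^4k$ and $Y=\int_{-1}^8\sqrt k$. Let $\psi$ and $Z$ be given by Proposition~\ref{prop:global}.

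The function $y(t)=\|\sqrt{\tilde\rho(t)}\,\nabla\psi\|_2$ satisfies $|(y^2)'|\leq Cy\sqrt k$. This follows from \eqref{eq:continuity}, \eqref{eq:pointwise} and the bound on $\nabla^2\psi$. By \eqref{eq:accurate}, $y^2\leq C\K$ at some time in $(-1,1)$. Hence $y\leq C(\K^{1/2}+Y)$ on $[-1,8)$. Using the continuity equation once more, for $-1\leq t\leq1\leq t_*<8$ we get
\begin{equation*}
 \Bigl|\int\psi\bigl(\tilde\rho(t)-\tilde\rho(t_*)\bigr)\Bigr|\leq\int_t^{t_*}y\sqrt k\leq C(\K+Y^2).
\end{equation*}
We combine this with \eqref{eq:accurate}, and with \eqref{eq:minorant} for $\sigma=\tilde\rho(t_*)$:
\begin{equation}\label{eq:compare}
 \frac12\int_{-1}^1\!\int\tilde\rho^\gamma\leq\int\tilde\rho(t_*)^\gamma+C(\K+Y^2).
\end{equation}

Define
\begin{equation*}
 \mathcal G(\tau)=\int_0^{2\tau}\Bigl(\frac\sigma\tau\Bigr)^{1/2}W(\sigma)\,\frac{d\sigma}\sigma .
\end{equation*}
By \eqref{eq:dictionary}, $\mu^\gamma\K\leq C\mathcal G(\tau)$. By the Cauchy--Schwarz inequality and $p>1$,
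\begin{equation*}
 \mu^\gamma Y^2\leq C\Bigl(\int_0^{2\tau}\Bigl(\frac\sigma\tau\Bigr)^{p/2}\sqrt{W(\sigma)}\,\frac{d\sigma}\sigma\Bigr)^2\leq C\mathcal G(\tau).
\end{equation*}
The mean of $W$ on $[7\tau/8,9\tau/8]$ is also at most $C\mathcal G(\tau)$, and $H$ is nondecreasing. Thus \eqref{eq:compare} gives $H(7\tau/8)\leq U(\tau_*)+C\mathcal G(\tau)$ for $0<\tau_*\leq7\tau/8$. By \eqref{eq:H}, this means that
\begin{equation}\label{eq:key}
 (2-p)\bigl(\mathcal D(7\tau/8)-\mathcal D(\tau_*)\bigr)+W(\tau_*)\leq C\mathcal G(\tau).
\end{equation}

Let $\tau_*\to0$ and recall that $2-p\geq1/2$. For $0<\vartheta\leq1/2$ we obtain, with an absolute constant $C_0$,
\begin{equation*}
 \mathcal D(\vartheta\tau)\leq C_0\,\mathcal G(\tau)
 \leq\sqrt2\,C_0\bigl(\mathcal D(2\tau)-\mathcal D(\vartheta\tau)\bigr)+C_0\sqrt\vartheta\,\mathcal D(\vartheta\tau).
\end{equation*}
Fix $\vartheta$ with $C_0\sqrt\vartheta\leq1/2$. Then
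\begin{equation*}
 \mathcal D(\vartheta\tau)\leq\frac{3C_0}{3C_0+1}\,\mathcal D(2\tau),\qquad 0<\tau\leq1/2 .
\end{equation*}
Iteration gives $\mathcal D(\tau)\leq C\tau^{\eps_0}\mathcal D(1)\leq2C\tau^{\eps_0}H(1)$ for an absolute $\eps_0\in(0,1/4]$. Finally, \eqref{eq:key} with $\tau_*=\tau/2$ gives $W(\tau/2)\leq C\mathcal D(2\tau)$. This proves the proposition for $\tau\leq1/4$. For larger $\tau$ it follows from \eqref{eq:H}.
\end{proof}

We can now prove part (2). Put $g(s)=e^{i(s+1)P}v(s)$. By \eqref{eq:H}, $\|Dv\|_2$ is integrable on $[-1,0)$. So $\||x|v(s)\|_2$ is bounded, by \eqref{eq:weight}. Applying \eqref{eq:weight} to the linear flow, we get
\begin{equation}\label{eq:moment}
 \||x|g(s)\|_2^2\leq\bigl(\||x|v(s)\|_2+2\|Dv(s)\|_2\bigr)^2\leq C|s|^{-(2-p-\eps_0)}.
\end{equation}
By \eqref{eq:interaction}, this is \eqref{eq:growth}.

Scattering in $H^1_\alpha$ is \cite[Theorem~1.2]{FGLV}. For the weight, we start from the estimate of Tsutsumi and Yajima \cite{TY}. Let $-\tau\leq s<s'\leq-\tau/2$. Testing \eqref{eq:v} with $v(s)$, and using mass conservation and \eqref{eq:H}, we obtain
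\begin{equation*}
 \|v(s')-v(s)\|_2^2=-2\re\langle v(s')-v(s),v(s)\rangle\leq C\tau^{p-1}.
\end{equation*}
The spectral theorem gives $\|(e^{i(s'-s)P}-1)v(s)\|_2^2\leq2\tau\|Dv(s)\|_2^2\leq C\tau^{p-1}$. Hence $\|g(s')-g(s)\|_2^2\leq C\tau^{p-1}$. Interpolating with \eqref{eq:moment},
\begin{equation*}
 \bigl\||x|^{p-1}(g(s')-g(s))\bigr\|_2^2
 \leq C\tau^{(p-1)(2-p)}\,\tau^{-(p-1)(2-p-\eps_0)}=C\tau^{(p-1)\eps_0}.
\end{equation*}
Summing the square roots over dyadic $\tau$ shows that $|x|^{p-1}g(s)$ converges in $L^2$ as $s\to0$. This completes the proof of Theorem~\ref{thm:second}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $p_*=\frac12(\sqrt{8+\eps_0^2}-\eps_0)$ be the positive root of $p^2+\eps_0p=2$. Then $1<p_*<\sqrt2$. Given $p>p_*$ and $u_0\in\Sigma_\alpha$, we check the hypothesis of Proposition~\ref{prop:cauchy}(3) for the transformed solution $v$.
\begin{itemize}
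\item If $p\geq2$, then $a'\leq0$, and \eqref{eq:energy} allows $\kappa=0$.
\item If $3/2<p<2$, then \eqref{eq:H} allows $\kappa=2-p$. This is less than $2-2/p$, because $p^2>2$.
\item If $p_*<p\leq3/2$, then Proposition~\ref{prop:decay} allows $\kappa=2-p-\eps_0$. This is less than $2-2/p$, because $p^2+\eps_0p>2$.
\end{itemize}
In each case $v\in C([-1,0];\Sigma_\alpha)$. By \eqref{eq:interaction}, $u$ scatters forward in $\Sigma_\alpha$. Since $p_*$ does not depend on the flux, the same argument applied to $\overline{u(-t)}$ gives backward scattering. The wave operators of Theorem~\ref{thm:second}(1) are therefore onto, and their inverses $u_0\mapsto u_\pm$ are homeomorphisms of $\Sigma_\alpha$. \qed

\end{document}
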